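\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Trap models with vanishing drift:\\ A short proof of the scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Gantert, M\"orters and Wachtel
on the three scaling limits of trap models with vanishing drift. In every regime
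the same argument reduces the problem to the local times of a simple random
walk at finitely many points. The accompanying ageing results then follow from
one further inequality.
\end{abstract}

\section{Introduction}

In the trap model on $\Z$, a nearest neighbour random walk is held at each
site~$z$ for an exponential time with mean $\tau_z$, where the \emph{depths}
$\tau_z$ are independent and heavy-tailed. The model goes back
to~\citet{Bou92}, and we refer to~\citet{BC} for background. Its scaling limit
is a singular diffusion if there is no drift \citep{FIN}, and an inverse stable
subordinator if the drift is constant \citep{Z}.
\medskip

\citet{GMW} and, independently, \citet{Ca} let the drift decay with the time
scale and found three regimes:
\begin{itemize}
\item for \emph{slow} decay the limit is an inverse stable subordinator;
\item for \emph{critical} decay it is a Fontes-Isopi-Newman diffusion with drift;
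\item for \emph{fast} decay it is a Fontes-Isopi-Newman diffusion without drift.
\end{itemize}
Both papers treat the regimes separately. In the first regime they compute
Laplace transforms of hitting times and then compare the walk with its running
maximum. For this \citet{GMW} need a law of large numbers for a correlated
field of local times, a renewal theorem and a tightness argument, while
\citet{Ca} controls a growing number of deep traps. In the other two regimes,
both papers embed the walk into Brownian motion, in two different ways, and
follow \citet{FIN}. This rests on a coupling from that paper and on the
convergence theorem of \citet{S} for speed measures.
\medskip

In the present paper one argument serves for all regimes. We build the
environment from a stable measure, keeping only the heaviest atom in each
lattice cell. The rescaled depths then converge locally in $\ell^1$, and a
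first moment bound shows that a \emph{fixed finite} number of traps matter. It
remains to find the joint limit of the local times of a walk \emph{without}
traps at these points. In the first regime this is the gambler's ruin
computation. The other two regimes form a single case, which is settled by the
discrete Tanaka formula. Convergence of paths follows from monotonicity of the
clock. We need no transforms of hitting times, covariance estimates or
tightness criteria on path space, and neither a Brownian embedding nor Stone's
theorem.
\medskip

Several ideas are borrowed. Coupling the environment to its limit is due to
\citet{FIN}, who use the total mass of each cell. Using the heaviest atom
instead is in the spirit of the series representation of \citet{LWZ}. Closest
to our reduction is the work of \citet{BF} on driftless long range models. They
also truncate the clock to finitely many atoms by a first moment bound and
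invert it, relying on the coupling of \citet{FIN} and on a strong invariance
principle for local times. Stable subordinators with exponential marks are
used by \citet{FM} for walks with a fixed step distribution. Comparing a local
time with its spatial average is a device found in \citet{KS}. For symmetric
models, ageing is derived from the convergence of process and traps by
\citet{FIN} and, on general resistance spaces, by \citet{No}.
\medskip

The results are stated in Section~\ref{sec.results}. Section~\ref{sec.red}
contains the reduction, and Sections~\ref{sec.a} and~\ref{sec.bc} complete the
proof of the scaling limits. Section~\ref{sec.age}, which is not needed for
that proof, adds the ageing results.

\section{Statement of the main results}\label{sec.results}

Let $0<\alpha<1$, and let $(\tau_z\colon z\in\Z)$ be positive i.i.d.\ random
variables such that
\begin{equation}\label{tail}
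\lim_{u\uparrow\infty}u^\alpha\,\prob\{\tau_0>u\}=1 .
\end{equation}
Take $\mu,\beta\ge0$, with $\mu\le1$ if $\beta=0$. For $N$ so large that
$\mu N^{-\beta}\le1$, put
$$b=\mu N^{-\beta},\qquad p=\tfrac12(1+b),\qquad q=\tfrac12(1-b).$$
Given the environment, $X$ is the Markov chain which starts at $0$ and jumps
from $z$ to $z+1$ at rate $p/\tau_z$ and to $z-1$ at rate $q/\tau_z$. We write
$X^{N}_t=X_{Nt}$.
\medskip

The \emph{inverse} of a nondecreasing function $\phi$ is
$t\mapsto\inf\{s>0\colon\phi(s)>t\}$. The \emph{stable measure} is
$\rho=\sum_{i\ge1}w_i\delta_{x_i}$, where $(x_i,w_i)$, $i\ge1$, are the points
of a Poisson process on $\R\times(0,\infty)$ with intensity
$dx\,\alpha w^{-\alpha-1}dw$. Two kinds of limit occur.
\begin{itemize}
\item \emph{Inverse stable subordinator.} This is the inverse $\Sub^{-1}$ of
the subordinator with
$\me\, e^{-\lambda\Sub_s}=\exp\{-s\,\Gamma(1-\alpha)\lambda^\alpha\}$.
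\item \emph{Fontes-Isopi-Newman diffusion with drift $\theta$.} Let $B$ be a
Brownian motion with drift $\theta$, independent of $\rho$, and let $\ell(s,x)$
be its jointly continuous occupation density. Then $\Fin^\theta=B\circ\psi$,
where $\psi$ is the inverse of $\phi(s)=\int\ell(s,x)\,\rho(dx)$.
\end{itemize}
Convergence in distribution is written ``$\Longrightarrow$''. In both theorems
the laws are averaged over the environment.

\begin{theorem}[Scaling limits; \citealp{GMW}]\label{scaling}
As $N\uparrow\infty$, the following hold in the Skorokhod space $D[0,1]$.
\begin{itemize}
\item[(a)] For $\mu>0$ and $0\le\beta<\frac\alpha{\alpha+1}$,
$$N^{-\alpha(1-\beta)}X^{N}\Longrightarrow
\frac{\mu^\alpha}{\Gamma(1+\alpha)}\,\Sub^{-1}.$$
\item[(b)] For $\mu>0$ and $\beta=\frac\alpha{\alpha+1}$,
$$N^{-\beta}X^{N}\Longrightarrow\Fin^\mu.$$
\item[(c)] For $\mu=0$ or $\beta>\frac\alpha{\alpha+1}$,
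$$N^{-\frac\alpha{\alpha+1}}X^{N}\Longrightarrow\Fin^0.$$
\end{itemize}
\end{theorem}

The next statement combines the two ageing theorems of the same paper.

\begin{theorem}[Ageing; \citealp{GMW}]\label{ageing}
Let $\gamma=1-\beta$ in regime~(a), and $\gamma=\frac1{\alpha+1}$ in
regimes~(b) and~(c). For each $t>0$ there is a nondegenerate random variable
$\xi_t$ with values in $(0,\infty)$ such that
$N^{-\gamma}\tau_{X^{N}_t}\Longrightarrow\xi_t$ and
$$\lim_{N\uparrow\infty}\prob\big\{X^{N}_{t+s}=X^{N}_t
\mbox{ for all }0\le s\le N^{\gamma-1}\big\}=\me\, e^{-1/\xi_t}\in(0,1).$$
\end{theorem}

\section{Proof of Theorem~\ref{scaling}: The common part}\label{sec.red}

We write the trap model as a time change of a walk without traps, express the
clock as a sum over the atoms of $\rho$, and show that one may pass to the
limit term by term.
\medskip

Define a space scale $n$ and a time scale $m$, not necessarily integers, by
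\begin{equation}\label{scales}
\begin{aligned}
n&=(bN)^\alpha, & m&=n/b &&\mbox{in regime (a)},\\
n&=N^{\frac\alpha{\alpha+1}}, & m&=n^2 &&\mbox{in regimes (b) and (c)}.
\end{aligned}
\end{equation}
In all cases $n\to\infty$ and $N=mn^{1/\alpha-1}$. We assume $n\ge1$. Let $S$
be the walk which starts at $0$ and jumps to the right at rate $p$ and to the
left at rate $q$, independently of the environment. Its rescaled path and local
times are
$$Y^N(s)=\frac{S_{ms}}n,\qquad
\ell^N(s,x)=n\int_0^s\one\{S_{mr}=\lfloor nx\rfloor\}\,dr .$$
The rescaled clock
$$\phi^N(s)=\frac1N\int_0^{ms}\tau_{S_r}\,dr
=\sum_{z\in\Z}n^{-1/\alpha}\tau_z\,\ell^N(s,z/n)$$
is continuous and strictly increasing. It is unbounded because $S$ visits every
positive site. Let $\psi^N$ be its inverse. Stretching each visit of $S$ to a
site $z$ by the factor $\tau_z$ produces the trap model, so we may take
$$Z^N:=X^{N}/n=Y^N\circ\psi^N .$$

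Now let $\rho$ be a stable measure independent of $S$. Almost surely $\rho$ is
locally finite, the $w_i$ are distinct, and the $x_i$ are distinct, irrational
and dense in~$\R$. Let $i_N(z)$ be the index of the heaviest atom in the cell
$[z/n,(z+1)/n)$, and call such indices \emph{selected}. The variables
$n^{1/\alpha}w_{i_N(z)}$, $z\in\Z$, are independent with distribution function
$\exp\{-y^{-\alpha}\}$. Hence the quantile transform
$$\tau_z=g\big(n^{1/\alpha}w_{i_N(z)}\big),\qquad
g(y)=\inf\big\{u\colon\prob\{\tau_0>u\}\le1-e^{-y^{-\alpha}}\big\},$$
gives, for each $N$, an environment with the required law. We use this version
from now on. Put $w^N_i=n^{-1/\alpha}g(n^{1/\alpha}w_i)$ if $i$ is selected, and
$w^N_i=0$ otherwise. Then
\begin{equation}\label{clock}
\phi^N(s)=\sum_{i\ge1}w^N_i\,\ell^N(s,x_i).
\end{equation}

\begin{lemma}\label{weights}
Almost surely, $\sum_{|x_i|\le K}|w^N_i-w_i|\to0$ for every $K>0$.
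\end{lemma}

\begin{proof}
By~\eqref{tail}, $\prob\{\tau_0>cy\}/(1-e^{-y^{-\alpha}})\to c^{-\alpha}$ as
$y\uparrow\infty$ for each $c>0$, and so $g(y)/y\to1$. As $g$ is nonnegative and
nondecreasing, for every $\eps>0$ there is $C_\eps$ with
$|g(y)-y|\le\eps y+C_\eps$ for all $y>0$. At most $2Kn+2$ cells meet $[-K,K]$,
and therefore
$$\sum_{|x_i|\le K}|w^N_i-w_i|\le\eps\rho([-K,K])
+\frac{C_\eps(2Kn+2)}{n^{1/\alpha}}
+\sum_{|x_i|\le K}w_i\one\{i\mbox{ not selected}\}.$$
The second term tends to zero since $\alpha<1$. Only finitely many atoms
heavier than $w_i$ lie within distance one of $x_i$, so each $i$ is selected
for all large $N$. Thus the third term tends to zero by dominated convergence.
\end{proof}

We shall twice use the following standard fact \citep[Theorem~3.2]{B} about
random elements of a separable metric space with metric $d$. If
$U^N_k\Longrightarrow U_k$ as $N\uparrow\infty$, $U_k\Longrightarrow U$ as
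$k\uparrow\infty$, and
$\lim_k\limsup_N\prob\{d(U^N_k,U^N)>\eps\}=0$ for all $\eps>0$, then
$U^N\Longrightarrow U$. We call this the \emph{approximation theorem}. We write
$\Q_+$ for the positive rationals and $\prob_\rho$ for the probability
given~$\rho$.

\begin{lemma}\label{reduction}
Fix a realisation of $\rho$ with the above properties. Suppose that a
continuous process $Y$ and nonnegative processes $\ell_1,\ell_2,\ldots$ satisfy
the following under $\prob_\rho$.
\begin{itemize}
\item[(i)] For each $s>0$ we have $C_s:=\sup_{N,x}\me\,\ell^N(s,x)<\infty$.
\item[(ii)] For each $k$ and each finite $F\subset\Q_+$,
$$\big(Y^N,(\ell^N(s,x_i))_{i\le k,\,s\in F}\big)\Longrightarrow
\big(Y,(\ell_i(s))_{i\le k,\,s\in F}\big),$$
where the first coordinate takes values in $D[0,\infty)$.
\item[(iii)] Almost surely, $\phi(s):=\sum_iw_i\ell_i(s)$ is finite, strictly
increasing and unbounded.
\end{itemize}
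Let $\psi$ be the inverse of $\phi$. Then $Z:=Y\circ\psi$ is continuous and,
under $\prob_\rho$, we have $Z^N\Longrightarrow Z$ in $D[0,T]$ for every $T>0$.
\end{lemma}

\begin{proof}
By~(i) and Markov's inequality,
$$\prob_\rho\Big\{\sum_{i>k}w^N_i\ell^N(s,x_i)>\eps\Big\}
\le\prob\Big\{\sup_{r\le s}|Y^N(r)|\ge K-1\Big\}
+\frac{C_s}\eps\sum_{i>k,\,|x_i|\le K}w^N_i .$$
By Lemma~\ref{weights} and the convergence of $Y^N$, the right hand side
vanishes when we send $N$, then $k$, then $K$ to infinity. So \eqref{clock},
(ii) and the approximation theorem give
$$\big(Y^N,(\phi^N(s))_{s\in\Q_+}\big)\Longrightarrow
\big(Y,(\phi(s))_{s\in\Q_+}\big)$$
in the product topology. The inverses are determined by the values of the
clocks on $\Q_+$, so by Skorokhod's representation theorem we may assume that
this convergence is almost sure.

Let $t\ge0$ and $s\in\Q_+$. If $s>\psi(t)$, then $\phi(s)>t$, and hence
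$\psi^N(t)\le s$ for large $N$. If $s<\psi(t)$, then $\phi(s)<t$ by strict
monotonicity, and hence $\psi^N(t)\ge s$ for large $N$. Thus $\psi^N\to\psi$
pointwise. These functions are monotone, and $\psi$ is finite and continuous
by~(iii), so the convergence is locally uniform. As $Y$ is continuous, also
$Y^N\to Y$ locally uniformly. Therefore $Y^N\circ\psi^N\to Y\circ\psi$ uniformly
on $[0,T]$.
\end{proof}

If (i)--(iii) hold for almost every $\rho$, bounded convergence shows that
$Z^N\Longrightarrow Z$ also under the averaged law. It remains to check these
conditions, none of which involves the depths $\tau_z$.

\section{Proof of Theorem~\ref{scaling}\,(a)}\label{sec.a}

Here $nb=\mu^{1+\alpha}N^{\alpha-\beta(1+\alpha)}\to\infty$. The rescaled walk
moves at unit speed and leaves an exponential amount of local time at each
point it passes. Accordingly we take
$$Y(s)=s,\qquad\ell_i(s)=\eta_i\,\one\{0<x_i\le s\},$$
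where $\eta_1,\eta_2,\ldots$ are i.i.d.\ standard exponential variables,
independent of $\rho$.
\medskip

\emph{Condition (i).} The walk $S$ ever moves $j$ steps to the left of its
starting point with probability $(q/p)^j$. Hence each visit to a site is the
last one with probability $p(1-q/p)=b$, and the total time spent at a visited
site is exponential with mean $1/b$. Since $n/m=b$, the variable
$\ell^N(\infty,x)$ is standard exponential for $x\ge0$, and stochastically
smaller for $x<0$. So $C_s\le1$.
\medskip

\emph{Condition (ii).} The martingale $Y^N(s)-s$ has variance $s/(nb)\to0$. By
Doob's inequality, $Y^N\to Y$ locally uniformly in probability.

The points $0,x_1,\ldots,x_k$ and the elements of $F$ are all distinct. Choose
$\eps>0$ such that they are more than $3\eps$ apart, and let $n>1/\eps$. For
$i\le k$ with $x_i>0$, let $\eta^N_i$ be the value of $\ell^N(\cdot,x_i)$ when
$Y^N$ first enters $[x_i+\eps,\infty)$. It depends only on the piece of $S$
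between its first visits to $\lfloor nx_i\rfloor$ and to
$\lceil n(x_i+\eps)\rceil$. These pieces do not overlap, so the $\eta^N_i$ are
independent by the strong Markov property. Moreover,
$$\prob_\rho\big\{\eta^N_i\ne\ell^N(\infty,x_i)\big\}
\le(q/p)^{n\eps}\le e^{-nb\eps}\longrightarrow0 .$$
Hence the $\eta^N_i$ converge jointly in law to independent standard
exponentials. With probability tending to one, all of them equal
$\ell^N(\infty,x_i)$, and $|Y^N(r)-r|<\eps$ for all $r\le\max F$. On this event,
by time $s\in F$ the process $Y^N$ has passed $x_i+\eps$ if $0<x_i\le s$, and
has not visited $\lfloor nx_i\rfloor/n$ otherwise. So $\ell^N(s,x_i)$ equals
$\eta^N_i$ in the first case and $0$ in the second. This proves~(ii).
\medskip

\emph{Condition (iii).} Under the averaged law the points $(x_i,w_i\eta_i)$
form a Poisson process, whose intensity gives the set $[0,1]\times(u,\infty)$
the mass $\me[(u/\eta_1)^{-\alpha}]=\Gamma(1+\alpha)u^{-\alpha}$ and is invariant
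under shifts in $x$. Therefore the process $\phi(s)=\sum_{0<x_i\le s}w_i\eta_i$
has the law of $(\Sub_{\Gamma(1+\alpha)s}\colon s\ge0)$. In particular, (iii)
holds for almost every $\rho$.
\medskip

Lemma~\ref{reduction} now shows that $X^N/n$ converges in law to $\psi$, which
is distributed as $\Sub^{-1}/\Gamma(1+\alpha)$. Since
$n=\mu^\alpha N^{\alpha(1-\beta)}$, this is part~(a).\qed

\section{Proof of Theorem~\ref{scaling}\,(b) and (c)}\label{sec.bc}

Here $nb\to\theta$, where $\theta=\mu$ in~(b) and $\theta=0$ in~(c). We take
$Y=B$, a Brownian motion with drift $\theta$, and $\ell_i(s)=\ell(s,x_i)$, so
that $Z=\Fin^\theta$. The idea is that a local time is close to its average
over a short interval, and this average is a continuous functional of the path.
\medskip

The L\'evy process $Y^N$ has characteristic exponent
$$n^2\big(\cos(u/n)-1\big)+\mathrm{i}\,n^2b\sin(u/n)
\longrightarrow-u^2/2+\mathrm{i}\,\theta u .$$
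L\'evy processes which converge in law at time one converge in law in
$D[0,\infty)$ \citep[Theorem~15.17]{Ka}, so $Y^N\Longrightarrow B$.
\medskip

\emph{Condition (i).} Let $x\in n^{-1}\Z$ and $\sgn(0)=0$. The generator of
$Y^N$ maps $u\mapsto|u-x|$ to $u\mapsto n\one\{u=x\}+nb\sgn(u-x)$. This gives the
discrete Tanaka formula
\begin{equation}\label{tanaka}
\ell^N(s,x)=|Y^N(s)-x|-|x|-nb\int_0^s\sgn(Y^N(r)-x)\,dr-M^x_s,
\end{equation}
where the martingale $M^x$ is the compensated sum of the jumps of $|Y^N-x|$.
Taking expectations,
$\me\,\ell^N(s,x)\le\me|Y^N(s)|+nbs\le\sqrt s+2nbs$, which is bounded in $N$.
\medskip

\emph{Condition (ii).} Let $x<y\le x+1$ be points of $n^{-1}\Z$, and let $V$ be
the time which $Y^N$ spends in $[x,y]$ up to time $s$. By~(i),
$$\me V\le C_s(y-x+1/n)\le2C_s(y-x).$$
The martingale $M^x-M^y$ has jumps of size at most $2/n$. They occur only when
$Y^N$ jumps from a point of $[x,y]$, which it does at rate $n^2$. Hence
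$\me(M^x_s-M^y_s)^2\le4\,\me V$, and \eqref{tanaka} yields
\begin{equation}\label{holder}
\me\big|\ell^N(s,x)-\ell^N(s,y)\big|
\le2(y-x)+2nb\,\me V+2\sqrt{\me V}\le C'_s\sqrt{y-x},
\end{equation}
with $C'_s$ independent of $N$, $x$ and $y$.

For $x\in\R$, $0<\eps<1$ and a path $f$, define
$$A^{s,x}_\eps(f)=\frac1\eps\int_0^s\one\{x<f(r)\le x+\eps\}\,dr .$$
Then $A^{s,x}_\eps(Y^N)=\frac1{n\eps}\sum_y\ell^N(s,y)$, where $y$ runs over the
$n\eps+O(1)$ points of $n^{-1}\Z$ in $(x,x+\eps]$. By~(i) and~\eqref{holder},
$$\limsup_{N\uparrow\infty}\me\big|A^{s,x}_\eps(Y^N)-\ell^N(s,x)\big|
\le C'_s\sqrt\eps .$$
As $B$ spends zero time at $x$ and at $x+\eps$, the functional $A^{s,x}_\eps$ is
almost surely continuous at $B$. So $Y^N$ and any finite number of the
variables $A^{s,x}_\eps(Y^N)$ converge jointly in law to $B$ and the
corresponding $A^{s,x}_\eps(B)$. Finally, $A^{s,x}_\eps(B)\to\ell(s,x)$ almost
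surely as $\eps\downarrow0$, by continuity of $\ell$. The approximation theorem
gives~(ii).
\medskip

\emph{Condition (iii).} The function $\ell(s,\cdot)$ is continuous with compact
support, so $\phi(s)<\infty$. For $s<s'$, the continuous nonnegative function
$\ell(s',\cdot)-\ell(s,\cdot)$ has integral $s'-s$. It is thus positive on an
interval, which contains an atom of $\rho$, and so $\phi(s)<\phi(s')$. Almost
every $\rho$ has infinitely many atoms with $x_i>0$ and $w_i\ge1$ at mutual
distances larger than one. As $\theta\ge0$, all of them are visited by $B$. The
local times collected at these points $x_i$ before the first visit to $x_i+1$
are positive and i.i.d., so $\phi$ is unbounded.
\medskip

Lemma~\ref{reduction} gives $X^N/n\Longrightarrow\Fin^\theta$ with
$n=N^{\frac\alpha{\alpha+1}}$. This proves (b) and~(c), and completes the proof
of Theorem~\ref{scaling}.\qed

\section{Proof of Theorem~\ref{ageing}}\label{sec.age}

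We show that at a given time the walker is, with high probability, at one of
finitely many atoms of $\rho$. The depth of its trap can then be read off from
its limiting position. The tool is an inequality which is familiar from
reversibility in the driftless case, and which holds for any drift.

\begin{lemma}\label{reverse}
In a fixed environment, the transition probabilities of $X$ satisfy
$P_t(z,y)\le\tau_y/\tau_z$ for all $t\ge0$ and $y,z\in\Z$.
\end{lemma}

\begin{proof}
We may assume $y\ne z$. A trajectory through $z=z_0,\ldots,z_k=y$, with $r$
steps to the right and holding times $t_0+\cdots+t_k=t$, contributes to
$\tau_zP_t(z,y)$ the density
$$p^rq^{k-r}\prod_{j=1}^{k-1}\tau_{z_j}^{-1}\,\prod_{j=0}^ke^{-t_j/\tau_{z_j}} .$$
This is unchanged if we reverse the trajectory and exchange $p$ and $q$. Hence
$\tau_zP_t(z,y)=\tau_y\widehat P_t(y,z)\le\tau_y$, where $\widehat P$ refers to
the model with opposite drift.
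\end{proof}

Fix $t>0$ and a realisation of $\rho$ to which Lemma~\ref{reduction} applies,
and let $I^N=i_N(X^N_t)$. Then
\begin{equation}\label{index}
|x_{I^N}-Z^N(t)|\le1/n\qquad\mbox{and}\qquad
n^{-1/\alpha}\tau_{X^N_t}=w^N_{I^N}.
\end{equation}
We claim that the $\N$-valued variables $I^N$ are tight under $\prob_\rho$. In
each regime $\phi(0+)=0$, so that $\psi(t)>0=\psi(0)$, and $Y$ takes positive
values at arbitrarily small times. Hence $\sup_{r\le t}Z(r)>0$ almost surely.
Given $\eps>0$, we can therefore choose $j$ with $x_j>0$, and $K$, such that
$$\prob_\rho\Big\{\sup_{r\le t}Z(r)\le x_j\ \mbox{ or }\ |Z(t)|\ge K-1\Big\}<\eps .$$
For large $N$ the same bound holds for $Z^N$, and $j$ is selected. Outside the
exceptional event, $X^N$ has visited $\lfloor nx_j\rfloor$ by time $t$, and
$|x_{I^N}|\le K$. The strong Markov property at the first such visit and
Lemma~\ref{reverse} give
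$$\prob_\rho\{I^N>k\}\le\eps+\frac1{w^N_j}\sum_{i>k,\,|x_i|\le K}w^N_i .$$
By Lemma~\ref{weights} the last term vanishes as $N\uparrow\infty$ and then
$k\uparrow\infty$, which proves the claim.

Suppose that $I^N\Longrightarrow I$ along a subsequence. By~\eqref{index},
$x_I$ has the law of $Z(t)$. By Lemma~\ref{weights},
$w^N_{I^N}\Longrightarrow w_I=\rho(\{x_I\})$, and the law of this limit does not
depend on the subsequence. Thus
$$n^{-1/\alpha}\tau_{X^N_t}\Longrightarrow\rho(\{Z(t)\})\in(0,\infty)$$
under $\prob_\rho$, and hence under $\prob$. In view of~\eqref{scales}, the
first assertion holds with $\xi_t=\mu\,\rho(\{Z(t)\})$ in regime~(a) and
$\xi_t=\rho(\{Z(t)\})$ in regimes (b) and~(c). The law of $\xi_t$ has no atoms,
because any given number is almost surely not among the $w_i$.

Finally, by the Markov property, the probability that $X^N$ does not jump during
$[t,t+N^{\gamma-1}]$ equals $\me\exp\{-N^\gamma/\tau_{X^N_t}\}$. This converges to
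$\me\,e^{-1/\xi_t}$.\qed

\begin{remark}
The same argument applies to the pair of indices at two times $0<t<t'$. As the
$x_i$ are distinct, it shows that
$\prob\{X^N_t=X^N_{t'}\}\to\prob\{Z(t)=Z(t')\}$ in all three regimes.
\end{remark}

\end{document}
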